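\documentclass[10pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\T{\mathbb{T}}
\def\H{\mathcal{H}}
\def\L{\mathcal{L}}
\def\W{\mathcal{W}_N}
\def\F{\mathcal{F}_N}
\def\eps{\varepsilon}
\def\hh{\mathfrak{h}}
\def\Re{\operatorname{Re}}
\def\Im{\operatorname{Im}}

\begin{document}

\title[Periodic generalized Benjamin-Ono equation]{Well-posedness below $H^{3/4}$ for the periodic generalized Benjamin-Ono equation, and an obstruction in the energy space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the equation $\partial_tu+\H\partial_x^2u=\partial_xf(u)$ on the circle, with $f$ any real polynomial, is unconditionally locally well-posed in $H^s(\T)$ for $s>21/38\approx0.553$, for data of arbitrary size. The flow map is Lipschitz for the $H^{-1/2}$ norm. When $\deg f\geq4$, well-posedness was previously known for $s\geq3/4$. We also show that, for $\deg f\ge 4$, the Lipschitz property is false on every ball of $H^s(\T)$ centered at the origin if $s<(\sqrt{13}-2)/3\approx0.535$. In particular it fails in the energy space.
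\end{abstract}

\maketitle

\section{Introduction and statement of the results}
\subsection{Introduction}

This paper deals with the Cauchy problem
\begin{equation}\label{gBO}\tag{gBO}
\left\{\begin{array}{ll}\partial_tu+\H\partial_x^2u=\partial_xf(u),& x\in\T=\R/2\pi\Z,\\ u(0,x)=u_0(x),\end{array}\right.
\end{equation}
where $u$ is real valued, $f$ is a real polynomial, and $\H$ is the Hilbert transform, with symbol $-i\operatorname{sgn}\xi$. The energy space is $H^{1/2}(\T)$.

\vskip0.3cm
For quadratic $f$ this is the equation of T.B. Benjamin \cite{Be} and H. Ono \cite{On}. Using the gauge transformation of T. Tao \cite{Ta}, L. Molinet \cite{Mo} solved it globally in $L^2(\T)$. P. G\'erard, T. Kappeler and P. Topalov \cite{GKT} then reached the sharp range $s>-1/2$ through complete integrability. For $f(u)=\pm u^3$, Z. Guo, Y. Lin and L. Molinet \cite{GLM} obtained well-posedness in $H^{1/2}(\T)$, and N. Kishimoto \cite{Ki} proved unconditional uniqueness for $s>1/2$.

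\vskip0.3cm
For higher powers on the line, L. Molinet and F. Ribaud \cite{MR04} reached $H^{1/2}(\R)$ by means of a gauge transformation. S. Vento \cite{V1} pushed this method to the whole subcritical range for $f(u)=\pm u^{k+1}$, $k\geq12$, and treated the critical space for $k\geq4$ in \cite{V2}. All these works rely on the Kato smoothing effect, which does not hold on the circle.

\vskip0.3cm
Much less is known on $\T$ when $\deg f\geq4$. Molinet and Ribaud \cite{MR09} proved well-posedness in $H^1(\T)$. K. Kim and R. Schippa \cite{KS} lowered this to $s\geq3/4$. For $s>1/2$ they also constructed solutions and proved a priori bounds, but left uniqueness and continuous dependence open. L. Molinet and T. Tanaka \cite{MT1,MT2} obtained unconditional well-posedness for a large class of equations, and for \eqref{gBO} their condition is again $s\geq3/4$. To our knowledge this exponent has not been improved.

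In \cite{KS,MT1,MT2}, uniqueness comes from a Lipschitz estimate in a weaker norm. For the periodic generalized KdV equations, a Lipschitz flow is available down to $H^{1/2}(\T)$ after a translation \cite{CKSTT}. Two questions therefore arise. Is \eqref{gBO} well-posed below $H^{3/4}(\T)$? Does a Lipschitz theory extend to the energy space? We show that the answer to the first is yes and the answer to the second is no.

\vskip0.3cm
Our starting point is the analysis of \cite{V1}. The gauge transformation removes the term $f'(u)u_x$, at the price of a potential
\begin{equation}\label{pot}\partial_x^{-1}\big(f'''(u)\,u_x\H u_x\big).\end{equation}
This potential is handled in \cite{V1} through the identity
\begin{equation}\label{null}\phi\,\H\phi=-i(P_+\phi)^2+i(P_-\phi)^2,\qquad \textstyle\int\phi=0,\end{equation}
already used in \cite{MR04}. It says that two high frequencies cannot combine into a low one. On the circle, the high-high to low interactions produced by the gauge are the reason why \cite{KS} avoids it. By \eqref{null}, the harmful ones involve at least three high frequencies.

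These cubic interactions are really present. Two waves of frequencies $M$ and $2M+R$ and amplitude $M^{-s}$ create in $f'(u)$ a wave of frequency $R$ and amplitude $M^{-3s}$, which travels at speed $2N\approx2M^2/R$. A wave of frequency $N$ has the same speed, so it sees a stationary potential of height $NM^{-3s}$. This can be as large as $N^{1-3s/2}$, which is unbounded when $s<2/3$.

We therefore apply the gauge only to the part of $f'(u)$ that oscillates slowly enough in time. The resulting potential is absorbed on time intervals of length about $N^{-4/19}$, instead of the length $N^{-1}$ used in \cite{KS}. The loss in the $L^4$ Strichartz estimate then drops from $1/8$ to $1/38$ of a derivative, and this suffices for $s>1/2+2/38$. In the opposite direction, the same potential can trap and compress a wave packet. This strengthens the cubic self-interaction of the packet and destroys Lipschitz dependence.

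\subsection{Main results}
By a solution we mean a function $u\in L^\infty([0,T];H^s(\T))$, $s>1/2$, which satisfies the equation in the sense of distributions. Such a function is Lipschitz in time with values in $H^{s-2}$, and its mean is constant.

\begin{theorem}\label{main}
Let $f$ be a real polynomial, $s>21/38$ and $\rho>0$. There exists $T=T(f,s,\rho)>0$ such that, whenever $\|u_0\|_{H^s}\leq\rho$, \eqref{gBO} has a solution $u\in\mathcal C([0,T];H^s(\T))$. This solution is unique in $L^\infty([0,T];H^s(\T))$. The map $u_0\mapsto u$ is continuous from this ball into $\mathcal C([0,T];H^s(\T))$, and two such solutions satisfy
\begin{equation}\label{lip}\sup_{0\le t\le T}\|u(t)-\tilde u(t)\|_{H^{\sigma}}\leq C\|u_0-\tilde u_0\|_{H^{\sigma}}\end{equation}
with $\sigma=-1/2$ and $C=C(f,s,\rho)$.
\end{theorem}

On the circle, Lipschitz dependence may fail merely because two solutions drift at different speeds. It is customary to remove this effect by passing to $u(t,x-\int_0^t\langle f'(u)\rangle\,dt')$, where $\langle\cdot\rangle$ denotes the mean over $\T$. The new function solves
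\begin{equation}\label{ren}\partial_tu+\H\partial_x^2u=\big(f'(u)-\langle f'(u)\rangle\big)\partial_xu.\end{equation}
Our second result applies to both forms of the equation.

\begin{theorem}\label{ill}
Let $\deg f\geq4$, $s<s_*:=(\sqrt{13}-2)/3$ and $\sigma\geq-1/2$. There are no constants $\rho,T,C>0$ such that the smooth data with $\|u_0\|_{H^s}\leq\rho$ generate smooth solutions of \eqref{gBO} on $[0,T]$ satisfying \eqref{lip}. The same is true for \eqref{ren}.
\end{theorem}

Thus, for every $f$ of degree at least four, the threshold for the estimate \eqref{lip} in $H^{-1/2}$ lies between $0.535$ and $0.553$, strictly above the energy space. We do not determine its exact value. Theorem \ref{ill} does not exclude a flow map that is merely continuous, and well-posedness in that sense remains open for $1/2\leq s\leq21/38$.

Several ingredients come from other works. The combination of a partial normal form with a gauge, and the choice of $H^{-1/2}$ for the linearized equation, are due to M. Ifrim and D. Tataru \cite{IT} in the quadratic case. Strichartz estimates on frequency dependent time intervals were brought to this subject by H. Koch and N. Tzvetkov \cite{KT}. Section 4 is an instance of the nonlinear interpolation argument of \cite{ABITZ}. The use of concentrating eigenfunctions to produce instability goes back to \cite{BGT,BZ}. There the trap is part of the equation, whereas here the solution creates it.

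\vskip0.3cm
Section 2 contains the linear estimate and the decompositions of the coefficient. In Section 3 we perform the gauge transformation and estimate the linearized equation. Theorem \ref{main} is proved in Section 4, and Theorem \ref{ill} in the Appendix.

\subsection{Notations}
We set $\L=\partial_t+\H\partial_x^2$ and $\|\phi\|_{H^\sigma}^2=2\pi\sum_\xi\max(1,|\xi|)^{2\sigma}|\hat\phi(\xi)|^2$. The spectrum of a function is the support of its Fourier transform in $x$. We write $\phi_\pm=P_\pm\phi$ for the projections on $\pm\xi>0$. Thus $\L=\partial_t\mp i\partial_x^2$ on the range of $P_\pm$. If $\langle\phi\rangle=0$, then $\partial^{-1}\phi$ is the primitive of $\phi$ with mean zero.

Fix an even function $\chi\in\mathcal C_0^\infty(-2,2)$ equal to $1$ on $[-1,1]$. Outside the Appendix, $K,L,N,R$ are dyadic integers. The operator $P_K$ has symbol $\chi(\xi/K)-\chi(2\xi/K)$, which is supported in $\mathcal A_K=\{K/2<|\xi|<2K\}$. We put
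\[\phi_K=P_K\phi,\qquad P_K^+=P_+P_K,\qquad P_{\leq K}\phi=\langle\phi\rangle+\sum_{L\leq K}\phi_L,\qquad P_{>K}=1-P_{\leq K}.\]
On functions with spectrum in $\mathcal A_K$, the operators $P_\pm$, $\H$, $K^{-1}\partial_x$ and $K\partial^{-1}$ act as convolutions with kernels bounded in $L^1$.

Space-time norms are taken on $[0,T]\times\T$, with $T\leq1$ outside the Appendix, and constants do not depend on $T$. The notation $A\lesssim N^{c+}$ means $A\lesssim_\eta N^{c+\eta}$ for every $\eta>0$.

\section{Linear estimates and technical lemmas}

In Sections 2 and 3 we assume $\frac{21}{38}<s<\frac35$ and $\frac1{38}\leq\kappa\leq\frac14$, and we set
\[r=s-\kappa,\qquad \nu=\frac18\Big(s-\frac{21}{38}\Big),\qquad \beta=\max\Big(1-\frac{3r}2,\ \frac74-3r\Big).\]
Then $0<r<3/5$, $\beta>0$ and $2\nu<\kappa$. Moreover
\begin{align*}
8\kappa-(1-\tfrac32r)&=\tfrac{13}2(\kappa-\tfrac1{38})+\tfrac32(s-\tfrac{21}{38}),\\
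8\kappa-(\tfrac74-3r)&=5(\kappa-\tfrac1{38})+3(s-\tfrac{21}{38})+\tfrac3{76},
\end{align*}
and therefore
\begin{equation}\label{num}8\kappa-\beta\geq12\nu.\end{equation}

\subsection{Linear estimates and resolution space}

\begin{definition}
The space $X^{\sigma,\kappa}_T$ consists of the real functions $\phi$ whose mean is constant in time and for which
\[\|\phi\|_{X^{\sigma,\kappa}_T}=|\langle\phi\rangle|+\sup_KK^\sigma\Big(\|\phi_K\|_{L^\infty_TL^2_x}+K^{-1}\|\L\phi_K\|_{L^\infty_TL^2_x}+K^{-\kappa}\|\phi_K\|_{L^4_{xT}}\Big)\]
is finite.
\end{definition}

By Bernstein's inequality, every solution in $L^\infty_TH^s$ belongs to $X^{s,1/4}_T$. Our task is to lower $\kappa$. At frequency $N$ we measure potentials and forcing terms by
\begin{align*}
\|W\|_{\W}&=\inf_{W=W_1+W_2}N^{-\beta}\|W_1\|_{L^1_TL^\infty_x}+N^{-2\kappa}\|W_2\|_{L^2_{xT}},\\
\|g\|_{\F}&=\inf_{g=g_1+g_2}N^{-\beta}\|g_1\|_{L^1_TL^2_x}+N^{-3\kappa}\|g_2\|_{L^{4/3}_{xT}}.
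\end{align*}
These norms are translation invariant. By H\"older's inequality,
\begin{equation}\label{holder}\|Wq\|_{\F}\lesssim\|W\|_{\W}\big(\|q\|_{L^\infty_TL^2_x}+N^{-\kappa}\|q\|_{L^4_{xT}}\big).\end{equation}

\begin{lemma}\label{stri}
Let $c(t)$ be real and bounded. If $(\partial_t-i\partial_x^2-c(t)\partial_x)w=g$, then for every $N$,
\[\|w\|_{L^4_{xT}}\lesssim N^{\kappa-\nu}\big(\|w\|_{L^\infty_TL^2_x}+N^{-\nu}\|g\|_{\F}\big).\]
\end{lemma}

Proof : A time dependent translation reduces us to $c=0$. Bourgain's inequality \cite{Bo} states that $\|w\|_{L^4(\R\times\T)}\lesssim\|\langle\tau+\xi^2\rangle^{3/8}\hat w\|_{L^2_{\tau}\ell^2_\xi}$. Applied to $\chi(t/|I|)e^{it\partial_x^2}\varphi$, it gives
\[\|e^{it\partial_x^2}\varphi\|_{L^4(I\times\T)}\lesssim|I|^{1/8}\|\varphi\|_{L^2}\]
for every interval with $|I|\leq1$. Write $g=g_1+g_2$. By duality and the Christ-Kiselev lemma \cite{CK},
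\[\|w\|_{L^4(I\times\T)}\lesssim|I|^{1/8}\big(\|w\|_{L^\infty_TL^2_x}+\|g_1\|_{L^1_IL^2_x}\big)+|I|^{1/4}\|g_2\|_{L^{4/3}(I\times\T)}.\]
Given an integer $J\geq1$, cut $[0,T]$ into at most $3J$ intervals $I$ on which each of $|I|$, $\int_I\|g_1\|_{L^2}$ and $\int_I\|g_2\|_{L^{4/3}}^{4/3}$ is at most $1/J$ times its value on $[0,T]$. Summing the fourth powers, we get
\[\|w\|_{L^4_{xT}}\lesssim J^{1/8}\big(\|w\|_{L^\infty_TL^2_x}+J^{-1}\|g_1\|_{L^1_TL^2_x}+J^{-7/8}\|g_2\|_{L^{4/3}_{xT}}\big).\]
Take $J\sim N^{8(\kappa-\nu)}$. Then $J^{-1}N^\beta\lesssim N^{-\nu}$ by \eqref{num}, and $J^{-7/8}N^{3\kappa}\lesssim N^{-\nu}$ because $2\nu<\kappa$. $\Box$

\subsection{Technical lemmas}
We call $a$ an \emph{admissible coefficient} if it is a real polynomial in finitely many elements of $X^{s,\kappa}_T$. Implicit constants may depend on the polynomial and on an upper bound for the norms of these elements.

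After a Littlewood-Paley decomposition, $a$ is a finite linear combination of series whose terms are
\[\Pi=p^1p^2\cdots p^m,\qquad K_1\geq K_2\geq\dots\geq K_m.\]
Here $p^j$ is either the piece of frequency $K_j$ of an element of $X_T^{s,\kappa}$, or the constant $1$, in which case $K_j=1$. Inserting such constants, we may assume $m\geq3$. We have
\[\|p^j\|_{L^4_{xT}}\lesssim K_j^{-r},\qquad \|p^j\|_{L^\infty_{xT}}+K_j^{-1}\|\L p^j\|_{L^\infty_{xT}}\lesssim K_j^{1/2-s}.\]
Set $\varrho_j=\prod_{i\geq j}K_i^{1/2-s}$, which is summable over $K_j,\dots,K_m$. H\"older's inequality gives
\begin{equation}\label{prod}
\begin{gathered}\|\Pi\|_{L^\infty_TL^2_x}\lesssim K_1^{-s}\varrho_2,\qquad\|\Pi\|_{L^2_{xT}}\lesssim(K_1K_2)^{-r}\varrho_3,\\ \|\Pi\|_{L^{4/3}_{xT}}\lesssim(K_1K_2K_3)^{-r}\varrho_4.\end{gathered}
\end{equation}
Note also that $P_R\Pi=0$ unless $K_1\gtrsim R$. If $K_1\geq8R$, then $P_R\Pi=0$ unless $K_2\sim K_1$.

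The second part of the next lemma is where \eqref{null} enters.

\begin{lemma}\label{LPi}
We have
\begin{equation}\label{L1}\|\L\Pi\|_{L^2_{xT}}\lesssim(K_1K_2)^{1-r}\varrho_3.\end{equation}
If $K_1\geq8R$ and $K_2\sim K_1$, then $P_R\L\Pi=P_R(\partial_xh+h')$ with
\begin{equation}\label{L2}\|h\|_{L^2_{xT}}\lesssim K_1^{1-2r}\varrho_3,\qquad\|h'\|_{L^{4/3}_{xT}}\lesssim K_1^{1-2r}K_3^{1-r}\varrho_4.\end{equation}
\end{lemma}

Proof : Write $\L\Pi=\mathcal N+\mathcal C$, where
\[\mathcal N=\sum_j\L p^j\prod_{i\neq j}p^i,\qquad\mathcal C=\H\partial_x^2\Pi-\sum_j\H p^j_{xx}\prod_{i\neq j}p^i.\]
Since $r\leq s$, H\"older's inequality yields
\[\|\mathcal N\|_{L^2_{xT}}\lesssim K_1^{1-s}\varrho_2,\qquad \|\mathcal N\|_{L^{4/3}_{xT}}\lesssim K_1(K_1K_2)^{-r}\varrho_3.\]
The first bound is acceptable for \eqref{L1}. The second allows us to put $\mathcal N$ in $h'$.

If $K_2\geq K_1/8m$, every term of $\mathcal C$ satisfies \eqref{L1}. Otherwise $\H\Pi=(\H p^1)p^2\cdots p^m$, and the terms of $\mathcal C$ with two derivatives on $p^1$ cancel. In each remaining term the derivatives cost at most $K_1K_2$. This proves \eqref{L1}.

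We turn to \eqref{L2}. The term $\H\partial_x^2\Pi$ contributes $\H\partial_x\Pi$ to $h$. The terms of $\mathcal C$ with $j\geq3$ are $O(K_1^{-2r}K_3^{2-r}\varrho_4)$ in $L^{4/3}_{xT}$, so they go into $h'$. For $j=1,2$, set $q=p^3\cdots p^m$ and $h_0=p^2\H p^1_x+p^1\H p^2_x$. Then
\[q\,(p^2\H p^1_{xx}+p^1\H p^2_{xx})=\partial_x(qh_0)-q_xh_0-q\,(p^2_x\H p^1_x+p^1_x\H p^2_x).\]
The functions $qh_0$ and $q_xh_0$ obey the bounds required of $h$ and $h'$ respectively. By \eqref{null}, the last bracket equals
\[-2i\,\partial_xp^1_{+}\,\partial_xp^2_{+}+2i\,\partial_xp^1_{-}\,\partial_xp^2_{-},\]
so its spectrum lies in $|\xi|>K_1/2\geq4R$. Hence $P_R$ annihilates the last term unless $K_3\sim K_1$. In that case this term is $O(K_1^{2-3r}\varrho_4)$ in $L^{4/3}_{xT}$, and it goes into $h'$. $\Box$

\vskip0.2cm
We now split $a_R$ into a part on which $\L$ is under control and a part which is small. In the next two lemmas, both parts are real and have spectrum in $\mathcal A_R$.

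\begin{lemma}\label{dec1}
Let $a$ be admissible and $L\leq16R$. Then $a_R=b+d$ with
\[\|b\|_{L^\infty_TL^2_x}\lesssim R^{-s},\qquad\|\L b\|_{L^2_{xT}}\lesssim(RL)^{1-r},\qquad\|d\|_{L^2_{xT}}\lesssim(RL)^{-r}.\]
\end{lemma}

Proof : Let $b$ collect the terms $P_R\Pi$ with $K_2\leq L$. They vanish unless $K_1\sim R$. In the other terms $K_1\gtrsim R$ and $K_2>L$. It remains to sum \eqref{prod} and \eqref{L1}. $\Box$

\begin{lemma}\label{dec2}
Let $a$ be admissible and $R\leq N/16$. Then $a_R=b_R+d_R$ with
\[\|b_R\|_{L^\infty_TL^2_x}\lesssim R^{-s},\qquad\|\L b_R\|_{\W}\lesssim RN^{0+},\qquad\|d_R\|_{\W}\lesssim N^{-1}.\]
\end{lemma}

Proof : Put $M=(NR)^{1/2}$. Let $b_R$ collect the terms $P_R\Pi$ with $K_1<N$ and $K_3<M$. The first estimate follows from \eqref{prod}. Below we use that $1-2r\leq2\kappa$.

\textbf{Contribution of $d_R$.} The terms with $K_1\geq N$ have $K_2\sim K_1$, so their sum is $O(N^{-2r})=O(N^{2\kappa-1})$ in $L^2_{xT}$. The remaining terms have $K_3\geq M$, and their sum is $O(M^{-3r})$ in $L^{4/3}_{xT}$. By Bernstein's inequality, its norm in $L^1_TL^\infty_x$ is
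\[\lesssim R^{3/4}M^{-3r}=N^{-1}N^{1-3r/2}R^{3/4-3r/2}\leq N^{\beta-1}.\]

\textbf{Contribution of $\L b_R$.} By \eqref{L1}, the terms with $K_1<8R$ sum to $O(R^{2-2r})=O(RN^{2\kappa})$ in $L^2_{xT}$. For $8R\leq K_1<N$ we use \eqref{L2}. The terms $P_R\partial_xh$ also sum to $O(RN^{2\kappa})$ in $L^2_{xT}$. The terms $P_Rh'$ sum to $O(R^{3/4}\Sigma)$ in $L^1_TL^\infty_x$, where
\[\Sigma=\sum_{K_3<M}\ \sum_{K_3\leq K_1<N}K_1^{1-2r}K_3^{1-r}.\]
If $r\geq1/2$, then $\Sigma\lesssim M^{2-3r}\log N$, and $R^{-1/4}M^{2-3r}\leq N^{1-3r/2}$. If $r<1/2$, then $\Sigma\lesssim N^{1-2r}M^{1-r}\log N$, and
\[R^{-1/4}N^{1-2r}M^{1-r}=N^{3/2-5r/2}R^{1/4-r/2}\leq N^{7/4-3r}.\]
In both cases $R^{3/4}\Sigma\lesssim RN^{\beta+}$. $\Box$

\vskip0.2cm
Finally, for functions $p,q$ with mean zero, we introduce the bilinear operators
\begin{align*}
B_N(p,q)&=-\tfrac i2P_N^+\big[(\partial^{-1}p)\,q_++p_+\,\partial^{-1}q\big],\\
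B_N^0(p,q)&=B_N(p,q)+\tfrac i2(\partial^{-1}p)P_N^+q.
\end{align*}
We also set $\tilde P_N=\sum_{N/4\leq K\leq4N}P_K^+$. If $p$ and $q$ have spectra in $\mathcal A_R$ and $\mathcal A_K$, then $B_N(p,q)$ obeys the same H\"older and Bernstein estimates as $\min(R,K)^{-1}P_N^+(pq)$.

\begin{lemma}\label{bil}
We have
\begin{equation}\label{nf}\L B_N(p,q)=B_N(\L p,q)+B_N(p,\L q)-\partial_xP_N^+(pq).\end{equation}
If $p$ has spectrum in $\mathcal A_R$ with $R\leq N/16$, and $\tilde q=\tilde P_Nq$, then
\begin{equation}\label{comm}B_N^0(p,q)(x)=\frac1N\int p(x-x_1)\,\tilde q(x-x_2)\,dm(x_1,x_2),\end{equation}
where $m$ is a complex measure whose mass is bounded uniformly in $R$ and $N$.
\end{lemma}

Proof : Let $\eta$ and $\zeta$ be the frequencies of $p$ and $q$, and let $\xi=\eta+\zeta>0$. The quantity $\Omega=\xi^2-\eta|\eta|-\zeta|\zeta|$ equals $2\eta\zeta$ if $\eta,\zeta>0$, equals $2\eta\xi$ if $\eta<0$, and equals $2\zeta\xi$ if $\zeta<0$. In each case the symbol of $B_N$ is $-\xi/\Omega$ times that of $P_N^+$. This proves \eqref{nf}.

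Under the second hypothesis,
\[B_N^0(p,q)=-\tfrac i2[P_N^+,\partial^{-1}p]\,\tilde q-\tfrac i2P_N^+(p_+\partial^{-1}\tilde q).\]
The last term is of the form \eqref{comm}. If $k_N$ is the kernel of $P_N^+$ on $\R$, the commutator equals
\[-\int_\R\int_0^1x'k_N(x')\,p(x-\theta x')\,\tilde q(x-x')\,d\theta\,dx',\]
and $\int|x'k_N(x')|\,dx'\lesssim N^{-1}$. $\Box$

\section{Nonlinear estimates}
\subsection{Gauge transformation}

Fix $N\geq16$. We say that $G$ is \emph{$\sigma$-negligible} if $G=\L z+g$, where $z$ and $g$ have spectrum in $(N/2,2N)$ and
\[\|z\|_{L^\infty_TL^2_x}\lesssim N^{-\sigma-1+},\qquad\|g\|_{\F}\lesssim N^{-\sigma+}.\]
In that case $\partial_xG$ is $(\sigma-1)$-negligible. We first dispose of the interactions in which the coefficient is not of low frequency.

\begin{lemma}\label{high}
Let $a$ be admissible and $\|q\|_{X^{\sigma,\kappa}_T}\lesssim1$.
\begin{enumerate}
\item[(i)] If $-1/2\leq\sigma\leq s-1$, then $\partial_xP_N^+(P_{>N/16}a\cdot P_{\leq16N}q)$ is $\sigma$-negligible.
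\item[(ii)] If $\sigma>2\kappa-s$, then $\partial_xP_N^+(a\,P_{>16N}q)$ is $\sigma$-negligible.
\end{enumerate}
\end{lemma}

Proof : In (i), the mean of $q$ contributes $O(N^{1-s})=O(N^{-\sigma})$ in $L^\infty_TL^2_x$. The other terms are $\partial_xP_N^+(a_Rq_K)$, with $R\sim N\gtrsim K$ in case (i) and $R\sim K>16N$ in case (ii). Write $a_R=b+d$ by Lemma \ref{dec1}, with $L=\min(K,N)$. By \eqref{nf}, we have $\partial_xP_N^+(a_Rq_K)=\L z+g_1+g_2$, where
\[z=-B_N(b,q_K),\qquad g_1=B_N(b,\L q_K),\qquad g_2=B_N(\L b,q_K)+\partial_xP_N^+(dq_K).\]
In both cases $RL\sim NK$ and $\min(R,K)\sim K$. Hence
\[\|g_2\|_{L^{4/3}_{xT}}\lesssim N(NK)^{-r}K^{\kappa-\sigma}=N^{1-r}K^{2\kappa-s-\sigma}.\]

(i) We place $b$ in $L^2_x$ and the other factor in $L^\infty_x$. This gives
\[\|z\|_{L^\infty_TL^2_x}\lesssim N^{-s}K^{-1/2-\sigma}\leq N^{-\sigma-1},\qquad\|g_1\|_{L^\infty_TL^2_x}\lesssim N^{-s}K^{1/2-\sigma}\lesssim N^{-\sigma}.\]
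Since $s+\sigma>0$, we also have $\|g_2\|_{L^{4/3}_{xT}}\lesssim N^{1-s+3\kappa}\leq N^{3\kappa-\sigma}$. There are $O(\log N)$ terms to sum.

(ii) We place the product in $L^1_x$ and use Bernstein's inequality. This gives
\[K\|z\|_{L^\infty_TL^2_x}+\|g_1\|_{L^\infty_TL^2_x}\lesssim N^{1/2}K^{-s-\sigma}.\]
The three series in $K$ converge because $s+\sigma>2\kappa$. Their sums are $O(N^{-1/2-s-\sigma})$ for $z$, $O(N^{1/2-s-\sigma})$ for $g_1$, and $O(N^{1-2s+3\kappa-\sigma})$ for $g_2$. As $s>1/2$, these bounds suffice. $\Box$

\begin{proposition}\label{gauge}
Let $-1/2\leq\sigma\leq s-1$, let $a$ be admissible, and let $\|q\|_{X^{\sigma,\kappa}_T}\lesssim1$. Assume that $y=P_N^+q$ satisfies
\[\L y=\partial_xP_N^+(a\,P_{\leq16N}q)+G\]
with $G$ $\sigma$-negligible. Then $\|y\|_{L^4_{xT}}\lesssim N^{\kappa-\nu-\sigma}$.
\end{proposition}

Proof : With the notation of Lemma \ref{dec2}, set
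\[b=\sum_{R\leq N/16}b_R,\qquad d=\sum_{R\leq N/16}d_R,\qquad\Phi=-\frac i2\partial^{-1}b,\]
and put $c(t)=\langle a\rangle$ and $\tilde q=\tilde P_Nq$. The function $\Phi$ is purely imaginary, and
\begin{equation}\label{bb}
\begin{gathered}|c|+\sum_R\|b_R\|_{L^\infty_{xT}}+N^{-1}\|\partial_xb_-\|_{L^\infty_{xT}}\lesssim1,\\ \|\L\Phi\|_{\W}+N\|d\|_{\W}\lesssim N^{0+}.\end{gathered}
\end{equation}
By Lemma \ref{high}(i),
\[\L y=c\,y_x+\partial_xP_N^+(b\tilde q)+\partial_xP_N^+(d\tilde q)-\L z_1+g,\]
where $z_1$ and $g$ are as in the definition of a $\sigma$-negligible term.

\textbf{The normal form.} Let $z_0=B_N^0(b,\tilde q)=B_N(b,\tilde q)-\Phi y$, and let $\mathcal S=\partial_t-i\partial_x^2$. We have
\[\mathcal S\Phi=\L\Phi-\partial_xb_-,\qquad -2i\Phi_x=-b.\]
The spectrum of $\Phi y$ is positive, so that
\[\L(\Phi y)=\mathcal S(\Phi y)=\Phi\,\L y+y\,\L\Phi-y\,\partial_xb_--b\,y_x.\]
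Combining this with \eqref{nf}, we find
\[\L z_0=B_N^0(\L b,\tilde q)+B_N^0(b,\L\tilde q)-\partial_xP_N^+(b\tilde q)+b\,y_x+y\,\partial_xb_-.\]
Set $z=z_0+z_1$ and $Y=y+z$. Both have spectrum in $(N/4,4N)$, and
\begin{equation}\label{eqY}\mathcal SY=(c+b)y_x+y\,\partial_xb_-+E,\end{equation}
where
\[E=B_N^0(\L b,\tilde q)+B_N^0(b,\L\tilde q)+\partial_xP_N^+(d\tilde q)+g.\]
From \eqref{comm}, \eqref{holder}, \eqref{bb} and Lemma \ref{dec2} we obtain
\begin{equation}\label{zE}\|z\|_{L^\infty_TL^2_x}\lesssim N^{-\sigma-1+},\qquad\|E\|_{\F}\lesssim N^{-\sigma+}.\end{equation}
By Bernstein's inequality, $\|z\|_{L^4_{xT}}\lesssim N^{-\sigma}$. It follows that
\begin{equation}\label{YY}\|Y\|_{L^\infty_TL^2_x}+N^{-\kappa}\|Y\|_{L^4_{xT}}\lesssim N^{-\sigma}.\end{equation}

\textbf{The gauge.} Let $w=e^\Phi Y$. Then
\[\mathcal Sw=e^\Phi\Big[\mathcal SY-bY_x+\Big(\L\Phi-\partial_xb_-+\frac i4b^2\Big)Y\Big].\]
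When we insert \eqref{eqY}, the terms $by_x$ and $y\,\partial_xb_-$ cancel, and we are left with
\[(\mathcal S-c\partial_x)w=e^\Phi\Big[E+Y\L\Phi+\Big(\frac i4b^2+\frac i2cb\Big)Y-(c+b)z_x-z\,\partial_xb_-\Big].\]
Since $|e^\Phi|=1$, the estimates \eqref{holder}, \eqref{bb}, \eqref{zE} and \eqref{YY} bound the right-hand side by $N^{-\sigma+}$ in $\F$. Lemma \ref{stri} gives $\|w\|_{L^4_{xT}}\lesssim N^{\kappa-\nu-\sigma}$. We conclude because $|y|\leq|w|+|z|$. $\Box$

\begin{corollary}\label{gain}
If $u$ is a solution with $\|u\|_{L^\infty_TH^s}\leq\rho$, then $\|u\|_{X^{s,1/38}_T}\leq C(\rho)$.
\end{corollary}

Proof : We know that $u$ is bounded in $X_T^{s,1/4}$. Since $\nu$ does not depend on $\kappa$, it is enough to show that, for $\frac1{38}\leq\kappa\leq\frac14$, a bound in $X_T^{s,\kappa}$ implies a bound in $X_T^{s,\kappa-\nu}$.

Frequencies $N<16$ are covered by Bernstein's inequality. For $N\geq16$, put $u'=P_{\leq16N}u$ and write $f(u)=f(u')+\tilde a\,P_{>16N}u$, where $\tilde a$ is a polynomial in $u$ and $u'$. The coefficients $\tilde a$ and $f'(u')$ are admissible uniformly in $N$. The function $q=u_x$ satisfies
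\[\L P_N^+q=\partial_xP_N^+\big(f'(u')P_{\leq16N}q\big)+\partial_x\big[\partial_xP_N^+(\tilde a\,P_{>16N}u)\big].\]
Since $s>2\kappa-s$, the bracket is $s$-negligible by Lemma \ref{high}(ii). Hence the last term is $(s-1)$-negligible. Proposition \ref{gauge} with $\sigma=s-1$ gives $\|P_N^+u\|_{L^4_{xT}}\lesssim N^{\kappa-\nu-s}$. As $u$ is real, the same bound holds for $u_N$. $\Box$

\subsection{Estimate of $\|v\|_{L^\infty_TH^{-1/2}}$}

We now consider the linear equation satisfied by the difference of two solutions, and also by the time derivative of a solution.

\begin{proposition}\label{lin}
Let $u$ and $\tilde u$ be solutions with norm at most $\rho$ in $L^\infty_TH^s$, and let $a=\int_0^1f'(\theta u+(1-\theta)\tilde u)\,d\theta$. Every real solution $v\in L^\infty_TL^2_x$ of $\L v=\partial_x(av)$ satisfies
\[\|v\|_{L^\infty_TH^{-1/2}}\leq C(\rho)\|v(0)\|_{H^{-1/2}}.\]
\end{proposition}

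Proof : Take $\kappa=1/38$, so that $1/2-s+2\kappa=-8\nu$. By Corollary \ref{gain}, $a$ is admissible. We normalize $\|v\|_{L^\infty_TH^{-1/2}}=1$.

\textbf{The $L^4$ bound.} Multiplication by an element of $H^s$ is bounded on $H^{-1/2}$, so $\|\L v_K\|_{L^\infty_TL^2_x}\lesssim K^{3/2}$. The quantity $D=\|v\|_{X_T^{-1/2,\kappa}}$ is finite because $v\in L^\infty_TL^2_x$. Since $-1/2>2\kappa-s$, Lemma \ref{high}(ii) and Proposition \ref{gauge} apply to $q=v/D$ and give
\[\|v_N\|_{L^4_{xT}}\lesssim N^{1/2+\kappa-\nu}D,\qquad N\geq16.\]
We use this for $N>N_0$, and Bernstein's inequality for $N\leq N_0$. Then $D\lesssim N_0^{1/4}+N_0^{-\nu}D$, and choosing $N_0$ large yields $D\lesssim1$.

\textbf{The energy identity.} The mean of $v$ is constant. By \eqref{null},
\begin{equation}\label{energy}\frac12\frac d{dt}\|v\|_{H^{-1/2}}^2=\int_\T a\,v\,\H v=2\Im\int_\T a\,v_+^2+\langle v\rangle\int_\T a\,\H v.\end{equation}
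This is justified by truncation in frequency, since $v\in L^\infty_TL^2_x$. The last term is $O(1)$.

For $L\leq K$, put $p=P_K^+v$ and $q=P_L^+v$. The product $pq$ has spectrum in $(K/2,4K)$. It is therefore enough to estimate
\[I=\int_0^t\!\int_\T a_R\,p\,q,\qquad K/2\leq R\leq4K.\]
Write $a_R=b+d$ by Lemma \ref{dec1}.

\textbf{Contribution of $d$.} By H\"older's inequality, it is
\[\lesssim(KL)^{-r}(KL)^{1/2+\kappa}=(KL)^{-8\nu}.\]

\textbf{Contribution of $b$.} Let $P=\partial^{-1}p$ and $Q=\partial^{-1}q$. These have positive spectrum, so $\L(PQ)=P\L Q+Q\L P-2ipq$. An integration by parts gives
\[2i\int_0^t\!\int_\T b\,pq=\int_0^t\!\int_\T\big(PQ\,\L b+bP\,\L Q+bQ\,\L P\big)-\Big[\int_\T bPQ\Big]_0^t.\]
The first term on the right is $O\big((KL)^{1-r}(KL)^{-1/2+\kappa}\big)=O\big((KL)^{-8\nu}\big)$. For the others we use the following bounds, valid at each time:
\[\|P\|_{L^2}\lesssim K^{-1/2},\quad\|\L P\|_{L^2}\lesssim K^{1/2},\quad\|Q\|_{L^\infty}\lesssim1,\quad\|\L Q\|_{L^\infty}\lesssim L.\]
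Together with $\|b\|_{L^2}\lesssim K^{-s}$, they show that these terms are $O(K^{1/2-s})$.

Thus $|I|\lesssim K^{-8\nu}$. We also have the trivial bound $|I|\lesssim TK$. Summing the minimum of the two over $L\leq K$ gives $O(T^\theta)$ for some $\theta>0$. Integrating \eqref{energy}, we get
\[1\leq\|v(0)\|_{H^{-1/2}}^2+C(\rho)T^\theta.\]
This proves the proposition when $T$ is small in terms of $\rho$. The general case $T\leq1$ follows by iteration. $\Box$

\section{Proof of Theorem \ref{main}}

We use the following case of \cite[Theorem 1.1]{MT2}. For every $\sigma\geq3/4$, \eqref{gBO} is unconditionally locally well-posed in $H^\sigma(\T)$, and the time of existence is bounded below in terms of $\|u_0\|_{H^{3/4}}$. In particular, smooth data give smooth solutions, which persist as long as their $H^{3/4}$ norm stays bounded. It is then enough to treat $21/38<s<3/4$. Fix $s_1$ with $21/38<s_1<\min(s,3/5)$. We apply Proposition \ref{lin} with $s_1$ in place of $s$.

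The difference of two solutions satisfies the equation of Proposition \ref{lin}. This proves uniqueness in $L^\infty_TH^s$. It also proves \eqref{lip}, once the solutions are known to be bounded.

\vskip0.2cm
We next construct the solution. Let $\|u_0\|_{H^s}\leq\rho$, let $u_0^j$ be the projection of $u_0$ on $|\xi|\leq2^j$, and let $u^j$ be the corresponding smooth solution. With $\eta=3/2-s$, set
\[e_j=\|u_0^{j+1}-u_0^j\|_{H^s},\qquad c_j=2^{-\eta j}+\sum_{i\leq j}2^{-\eta(j-i)}e_i.\]
Then $\|(c_j)\|_{\ell^2}\lesssim1+\rho$. Suppose that $u^0,\dots,u^n$ exist on $[0,T]$, $T\leq1$, and have norm at most $\rho+2$ in $L^\infty_TH^{s_1}$. The constants below depend on $\rho$ but not on $n$.

Proposition \ref{lin}, applied to $u^{j+1}-u^j$, gives
\[\|u^{j+1}-u^j\|_{L^\infty_TH^{-1/2}}\lesssim2^{-j(s+1/2)}c_j.\]
It also applies to $v=\partial_tu^j$, which solves $\L v=\partial_x(f'(u^j)v)$. By the equation, $\|\partial_tu^j\|_{H^{-1/2}}=\|u^j\|_{H^{3/2}}+O(1)$. Therefore
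\begin{equation}\label{tame}\|u^j\|_{L^\infty_TH^{3/2}}\lesssim1+\|u_0^j\|_{H^{3/2}},\end{equation}
and hence $\|u^{j+1}-u^j\|_{L^\infty_TH^{3/2}}\lesssim2^{\eta j}c_j$. The two bounds on $u^{j+1}-u^j$ imply
\[\|P_{2^l}(u^{j+1}-u^j)\|_{L^\infty_TH^s}\lesssim2^{-\eta|l-j|}c_j.\]
All the $u^j$ have the same mean. By Young's inequality,
\begin{equation}\label{cauchy}\|u^k-u^j\|_{L^\infty_TH^s}^2\lesssim\sum_{i\geq j}c_i^2,\qquad j\leq k\leq n.\end{equation}

In particular the $u^j$ are bounded in $L^\infty_TH^s$, so $\|u^j(t)-u_0^j\|_{H^{s-2}}\lesssim t$. By interpolation, $\|u^j(t)-u^j_0\|_{H^{s_1}}\lesssim t^{(s-s_1)/2}$. If $T=T(\rho)$ is small enough, the assumed bound $\rho+2$ improves to $\rho+1$. By continuity and \eqref{tame}, all the $u^j$ exist on $[0,T(\rho)]$ and satisfy \eqref{cauchy} there. They converge in $\mathcal C([0,T];H^s)$ to a solution $u$.

\vskip0.2cm
Finally, the right-hand side of \eqref{cauchy} tends to $0$ as $j\to\infty$, uniformly for $u_0$ in a compact subset of the ball. For fixed $j$, the map $u_0\mapsto u^j$ is continuous into $\mathcal C([0,T];H^s)$, by Proposition \ref{lin}, \eqref{tame} and interpolation. Hence $u_0\mapsto u$ is continuous. $\Box$

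\renewcommand{\theequation}{A-\arabic{equation}}
\setcounter{equation}{0}
\section*{Appendix}

We prove Theorem \ref{ill}. The statement for one value of $s$ implies it for smaller values, so we assume $1/2<s<s_*$. Let $\rho,T>0$. Since $\deg f\geq4$, there is a constant $m$ with $\|m\|_{H^s}<\rho/2$ and $f'''(m)f''''(m)\neq0$. Write $f(m+u)=\sum_jf_ju^j$. Changing $u$ into $-u$ if necessary, we may assume $f_4>0$. Set $\gamma_0=3f_3/\sqrt{2\pi}\neq0$.

\begin{lemma}\label{approx}
Let $\sigma\geq-1/2$. There are numbers $\varsigma_M>0$ and, for each $\Lambda>0$, smooth real functions $U^\Lambda=U^\Lambda_M$ with the following properties. As $M\to\infty$, with $\Lambda,\Lambda'$ fixed and uniformly on $[0,T]$,
\begin{gather}
\|U^\Lambda-m\|_{H^s}=o(1),\qquad\|\L U^\Lambda-\partial_xf(U^\Lambda)\|_{H^\sigma}=o(\varsigma_M),\label{A1}\\
\|U^\Lambda(t)-U^{\Lambda'}(t)\|_{H^\sigma}=\varsigma_M\big(|\Lambda e^{i\gamma_0\Lambda^2t}-\Lambda'e^{i\gamma_0\Lambda'^2t}|+o(1)\big),\label{A2}\\
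\big|\langle f'(U^\Lambda)-f'(U^{\Lambda'})\rangle\big|\cdot\sup_{[0,T]}\|\partial_xU^{\Lambda}\|_{H^\sigma}=o(\varsigma_M).\label{A3}
\end{gather}
\end{lemma}

Let us deduce the theorem. Suppose that \eqref{lip} holds, denote the flow by $S(t)$, and let $U=U^\Lambda$ with $M$ large. Put $t_j=jT/n$. Then
\[S(T)U(0)-U(T)=\sum_{j<n}\Big(S(T-t_{j+1})S(T/n)U(t_j)-S(T-t_{j+1})U(t_{j+1})\Big).\]
For $n$ large, both $S(T/n)U(t_j)$ and $U(t_{j+1})$ lie in the ball of radius $\rho$. By smoothness, they differ by $\frac Tn(\partial_xf(U)-\L U)(t_j)+O(n^{-2})$. Applying \eqref{lip} to each term and letting $n\to\infty$, we obtain from \eqref{A1}
\[\|S(T)U(0)-U(T)\|_{H^\sigma}=o(\varsigma_M).\]
Now choose $\Lambda'>\Lambda$ with $|\gamma_0|(\Lambda'^2-\Lambda^2)T=\pi$. Then \eqref{lip} and \eqref{A2} give $\Lambda'+\Lambda\leq C(\Lambda'-\Lambda)$. This is false for large $\Lambda$.

For \eqref{ren}, we translate $U^\Lambda$ by $\int_0^t\langle f'(U^\Lambda)\rangle\,dt'$. The error in the equation is translated by the same amount, so \eqref{A1} holds for \eqref{ren}. By \eqref{A3}, the relation \eqref{A2} is preserved. The same argument then applies.

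\vskip0.3cm
\textbf{Proof of Lemma \ref{approx}}

\textbf{Choice of the parameters.} For $\vartheta=2/3-s$, the inequality $\vartheta>(2-\vartheta)(2s-1)$ reads $3s^2+4s-3<0$, which holds because $s<s_*$. We can therefore fix $\alpha>s$ and $\vartheta>0$ such that
\[\tfrac12\big(\tfrac23-\alpha\big)<\vartheta<\tfrac23-\alpha,\qquad\vartheta>(2-\vartheta)(2s-1).\]
For a large integer $M$, set $R=\lfloor M^\vartheta\rfloor$, $\xi_1=M$, $\xi_2=2M+R$, and
\begin{gather*}
\eps=M^{-\alpha},\qquad N=\frac{\xi_2^2-2\xi_1^2}{2R}\sim\frac{M^2}R,\qquad\mu=(12f_4N\eps^3R^2)^{1/4},\\
\hbar=R^2/\mu^2,\qquad\delta=\Lambda(N\mu)^{-1/2}.
\end{gather*}
The number $N$ need not be an integer. Since $\mu^4\sim M^{2-3\alpha}R$, the parameter $\hbar$ is bounded by a negative power of $M$, and $R\lesssim\mu\lesssim\min(R^2,M^{1/6})$. Moreover,
\begin{equation}\label{par}M\eps^2\to0,\qquad N^s\delta\to0,\qquad\delta(NM)^{-1/2}\gtrsim M^{-5/2}.\end{equation}

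We look for $U^\Lambda$ in the form $m+U(t,x+c_0t)$, with $c_0=f_1+9f_3\eps^2$. Then $U$ should approximately solve
\[\L U=\partial_xg(U),\qquad g(u)=-9f_3\eps^2u+\sum_{j\geq2}f_ju^j.\]
Its main part is $\ell+\hh$. The function $\ell$ is the free wave
\[\ell=2\eps(\cos\theta_1+\cos\theta_2),\qquad\theta_j=\xi_jx-\xi_j^2t,\]
and $\hh=h+\bar h$ is a wave packet of frequency $N$. Observe that $\theta_2-2\theta_1=Ry$, where $y=x-2Nt$.

\textbf{The trapped packet.} On the line, consider the potential
\[V_\hbar(X)=\frac2\hbar\big(1-\cos(\sqrt\hbar X)\big)=X^2+\sum_{j\geq1}\hbar^jV_j(X),\]
where $V_j$ is a multiple of $X^{2j+2}$. The kernel of $H_0=-\partial_X^2+X^2-1$ is spanned by $\varphi_0=\pi^{-1/4}e^{-X^2/2}$, and $H_0$ is invertible on the Schwartz functions orthogonal to $\varphi_0$. Note that $\int\varphi_0^4=(2\pi)^{-1/2}$. We can thus find real Schwartz functions $\varphi_*,\varphi_j$ and real numbers $\lambda_j$ such that
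\[H_0\varphi_*=\varphi_0^3-(2\pi)^{-1/2}\varphi_0,\qquad H_0\varphi_j=\sum_{i=1}^j(\lambda_i-V_i)\varphi_{j-i}\quad(j\geq1).\]
Fix $J$ so large that $\mu^2\hbar^J\to0$, and set
\[\varphi=\sum_{0\le j<J}\hbar^j\varphi_j+3f_3\Lambda^2\mu^{-2}\varphi_*,\qquad \lambda=1+\sum_{1\leq j<J}\hbar^j\lambda_j.\]
By Taylor's formula,
\begin{equation}\label{quasi}\big\|\mu^2(-\partial_X^2+V_\hbar-\lambda)\varphi-3f_3\Lambda^2\varphi^3+\gamma_0\Lambda^2\varphi\big\|_{L^2(\R)}=o(1).\end{equation}
We multiply the Fourier transform of $\varphi$ by $\chi(\cdot/M^{1/6})$. This changes $\varphi$ by $O(M^{-\infty})$ in the Schwartz class, so \eqref{quasi} still holds. Let $\psi(y)=\mu^{1/2}\varphi(\mu y)$, and define
\[h=\delta e^{-i\omega t}\sum_{l\in\Z}e^{iN(y+2\pi l)}\psi(y+2\pi l),\]
\[\omega=-N^2-3f_3N\eps^2-2\mu^2/\hbar+\mu^2\lambda-\gamma_0\Lambda^2.\]
For $|y|\leq\pi$, the terms with $l\neq0$ are $O(M^{-\infty})$, together with their derivatives. We have
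\[\|h\|_{L^2}=\delta(1+o(1)),\qquad\|h\|_{L^\infty}\lesssim N^{-1/2}\lesssim\eps.\]
The function $h$ is a combination of modes $e^{i(\zeta x-\tau t)}$ with $\zeta=N+O(M^{1/3})$ and $\tau=2N\zeta+\omega=\zeta^2+O(M)$.

Set $A=3f_3\eps^2+24f_4\eps^3\cos(Ry)$. By the definition of $\mu$,
\[-NA=-3f_3N\eps^2-2\mu^2/\hbar+\mu^2V_\hbar(\mu y).\]
For $|y|\leq\pi$, up to $O(M^{-\infty})$, the quantity $\L h-iN(A+3f_3|h|^2)h$ equals
\[i\delta e^{i(Ny-\omega t)}\big[-\psi''-N(A+3f_3\delta^2\psi^2)\psi-(\omega+N^2)\psi\big].\]
Since $N\delta^2\mu=\Lambda^2$, the bracket is $o(1)$ in $L^2$ by \eqref{quasi}. Replacing the factor $iN$ by $\partial_x$ costs $O(\eps^2\mu\delta)=o(\delta)$. The spectrum stays close to $N$, and so
\begin{equation}\label{env}\big\|\L h-\partial_x[(A+3f_3|h|^2)h]\big\|_{H^{-1/2}}=o(N^{-1/2}\delta).\end{equation}

\textbf{Expansion of the nonlinearity.} Call a function \emph{small} if it is $o(N^{-1/2}\delta)$ in $H^{1/2}$. This holds in each of the following two cases:
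\begin{enumerate}
\item[(a)] its spectrum is $O(N)$ and its $L^2$ norm is $o(\delta/N)$;
\item[(b)] its spectrum is $O(M)$ and its $L^2$ norm is $o(\delta(NM)^{-1/2})$.
\end{enumerate}
We expand $g(\ell+\hh)$ in powers of $\hh$. By \eqref{par} and $N\lesssim M^2$, the terms $O(\eps^4)\hh$, $O(\eps^2)\hh^2$, $O(\eps)\hh^3$ and $O(1)\hh^4$ are small by (a). The term $\ell|h|^2$ is small by (b), and so are the terms of degree at least five in $g(\ell)$.

The rest of $g(\ell)$ is a combination of exponentials $e^{i(j_1\theta_1+j_2\theta_2)}$ with $|j_1|+|j_2|\leq4$. The coefficients of $e^{\pm i\theta_1}$ and $e^{\pm i\theta_2}$ vanish, because these exponentials appear in $\ell^3$ with coefficient $9\eps^3$. Let $G_1$ be the sum of the remaining nonconstant terms. Its coefficients are $O(\eps^2)$.

Similarly, $g'(\ell)=A+\Theta+O(\eps^4)$. Here $A$ is exactly the sum of the terms of degree at most three in $\eps$ with $j_1+2j_2=0$. The function $\Theta$ is a combination of exponentials with $j_1+2j_2\neq0$, with coefficients $O(\eps)$. Altogether, up to a constant and small terms,
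\begin{equation}\label{exp}g(\ell+\hh)=2\Re\big[(A+3f_3|h|^2)h\big]+G_1+G_2,\end{equation}
where
\[G_2=\Theta\hh+2f_2|h|^2+2\Re\big[(f_2+3f_3\ell)h^2+f_3h^3\big].\]

\textbf{The correctors.} We solve $\L\ell_1=\partial_xG_1$ and $\L\hh_1=\partial_xG_2$ by multiplying each mode $e^{i(\xi x-\tau t)}$, $\xi\neq0$, by $\xi/(\xi|\xi|-\tau)$.

For a mode of $G_1$, put $k=j_1+2j_2$. Then
\[\xi|\xi|-\tau=(k|k|-k-2j_2)M^2+O(MR).\]
The leading coefficient vanishes only when $j_1=k(2-|k|)$ and $j_2=k(|k|-1)/2$. For $|k|\leq2$ this gives the modes $1$, $e^{\pm i\theta_1}$ and $e^{\pm i\theta_2}$, which are absent from $G_1$. For $|k|\geq3$ it gives $|j_1|+|j_2|\geq6$. Hence the multiplier is $O(1/M)$ on $G_1$.

The function $G_2$ is a sum of finitely many terms, each with a single value of $\tau$ for each $\xi$. In $\Theta h$, the exponential coming from $\Theta$ has space frequency $\eta$ with $|\eta|\sim M$, and time frequency $O(M^2)$. Thus $\xi^2-\tau=2N\eta+O(M^2)$, and the multiplier is $O(1/M)$. In $|h|^2$ we have $\tau=2N\xi$ and $|\xi|\ll N$. In the terms containing $h^2$ or $h^3$ we have $|\xi^2-\tau|\sim N^2$. In these last cases the multiplier is $O(1/N)$. Consequently $\ell_1$ has spectrum $O(M)$, $\hh_1$ has spectrum $O(N)$, and
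\begin{equation}\label{corr}\|\ell_1\|_{L^\infty}\lesssim\eps^2/M,\qquad\|\hh_1\|_{L^2}\lesssim\eps\delta/M,\qquad\|\hh_1\|_{L^\infty}\lesssim\eps.\end{equation}
Note that $\ell$ and $\ell_1$ do not depend on $\Lambda$.

\textbf{Conclusion.} Let $U=\ell+\hh+\ell_1+\hh_1$. The function $g(\ell+\ell_1)-g(\ell)$ is $O(\eps^3/M)$, so it is small by (b) and \eqref{par}. The rest of $g(U)-g(\ell+\hh)$ is $O(\eps|\hh_1|+|\ell_1||\hh|)$ pointwise. Its $L^2$ norm is $O(\eps^2\delta/M)$, so it is small by (a). Together with $\L\ell=0$, \eqref{env} and \eqref{exp}, this gives
\[\|\L U-\partial_xg(U)\|_{H^{-1/2}}=o(N^{-1/2}\delta).\]
Set $\varsigma_M=\sqrt2\,N^\sigma(N\mu)^{-1/2}$. All our functions have spectrum $O(N)$, so their $H^\sigma$ norm is at most a constant times $N^{\sigma+1/2}$ times their $H^{-1/2}$ norm. This proves the second part of \eqref{A1}. The first part follows from $\alpha>s$, \eqref{par} and \eqref{corr}.

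Next, $\|\hh_1\|_{H^\sigma}=o(\varsigma_M)$ and $\varphi\to\varphi_0$ in the Schwartz class. The frequency $\omega$ depends on $\Lambda$ only through the term $-\gamma_0\Lambda^2$. This proves \eqref{A2}.

Finally, $\langle g''(\ell+\ell_1)\hh\rangle=0$ because $M\ll N$, and $\langle\hh_1\rangle=0$. Therefore
\[\langle g'(U)-g'(\ell+\ell_1)\rangle=O(\eps^2\delta/M+\delta^2)=O(N^{-1/2}\delta).\]
Since $\|U_x\|_{H^\sigma}\lesssim N^{\sigma+1/2}\|U\|_{H^{1/2}}=o(N^{\sigma+1/2})$, we obtain \eqref{A3}. $\Box$

\end{document}
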